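\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\alg}{\textnormal{\textsc{Shade-and-Iron}}}

\title{Selling Joint Ads to Many Groups:\\ The Optimal Auction and Its Minimax Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a platform on which $m$ joint ads compete for $k$ slots. Each ad is a non-excludable good for a group of $d$ buyers, whose valuations are correlated within the group and independent across groups. The platform does not know the distributions, and its benchmark is the best dominant-strategy mechanism. Previous regret bounds for correlated joint ads concern a single pair of buyers with no competitor.

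We determine the minimax regret for any number of groups of any fixed size. For pairs it is $\tilde\Theta(\sqrt{kmT})$, with no assumption on the distribution of a pair. For groups of size $d$ with $\sigma$-smooth distributions it is
\[
\tilde\Theta\big(\min\big\{kT,\;k^{1/d}(mT)^{1-1/d}\sigma^{-(1-2/d)}\big\}\big).
\]
One polynomial-time algorithm attains these rates without knowing $\sigma$. It rests on a Myerson-type characterization of the optimal auction, and it learns the virtual value of each group by separating observed valuations from randomly shaded copies. Given a welfare maximization oracle, the same guarantee holds in every downward-closed environment, and it holds for arbitrary set systems with an extra factor $k$. Finally, for one group of $d\ge3$ buyers facing a non-stationary smooth adversary, we determine the minimax regret up to constant factors.
\end{abstract}

\section{Introduction}

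A sponsored listing often serves several parties at once, such as the maker of a product and the shop that sells it. All of them gain when the listing is shown, and their values are correlated because they depend on the same sale. A retail platform has many such listings and few slots. It must choose among competing groups, and also keep the members of a winning group from free-riding on each other.

\citet{ABDF24} introduced the online learning version of this problem for one pair of buyers. Against the best dominant-strategy incentive compatible (DSIC) and individually rational (IR) mechanism, they obtained regret $\tilde O(T^{3/4})$ for i.i.d.\ valuations and $O(T^{2/3}/\sigma)$ for a $\sigma$-smooth adversary. They also showed that an unrestricted adversary forces linear regret. \citet{DDFS25,DDFS26} have since reduced both exponents to the optimal $1/2$.

These results all concern one pair and one yes-or-no decision. \citet{ABDF24} close by asking about larger groups and about several groups. The second question contains the problem of learning Myerson's auction, which is the case of groups of size one. The theory developed for that problem \citep{CR14,GHZ19,CHMY23} relies on independent buyers. In this paper we answer both questions.

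\subsection{Our Results}

There are $m$ independent groups of at most $d$ buyers, and at most $k$ ads are shown. Constants may depend on $d$, and a tilde hides logarithmic factors.

\begin{itemize}
\item Whatever the correlation inside a group, the group has a scalar \emph{ironed virtual value} that depends only on its own distribution and bids. Maximizing ironed virtual welfare is optimal among all DSIC and IR mechanisms (Theorem~\ref{thm:opt}).

\item In the stochastic setting, the efficient algorithm \alg{} has regret
\[
\tilde O\big(k^{1/d}(mT)^{1-1/d}\sigma^{-(1-2/d)}\big)
\]
in every downward-closed environment (Theorem~\ref{thm:upper}). For $d=2$ the bound is $\tilde O(\sqrt{kmT})$ and needs no smoothness. For arbitrary set systems it grows by a factor $O(k)$.

\item For $k$ identical slots, this rate is optimal in $T$, $m$, $k$ and $\sigma$ simultaneously, whenever it is below the trivial bound $kT$ and $\sigma$ is below a constant (Theorem~\ref{thm:lower}).

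\item For one group of $d\ge3$ buyers and an adaptive $\sigma$-smooth adversary, the minimax regret is $\Theta(\min\{T,T^{1-1/d}\sigma^{-(1-2/d)}\})$ in the same range of $\sigma$ (Theorem~\ref{thm:smooth}). The algorithm for this last result is not efficient.
\end{itemize}

The stochastic bounds are proved as sample complexity bounds. To come within an additive $\eps$ of the optimal revenue, $\tilde\Theta(km^{d-1}\sigma^{2-d}\eps^{-d})$ samples are necessary and sufficient.

Two corners of this formula were known. One correlated pair needs $\tilde\Theta(1/\eps^2)$ samples \citep{DDFS25}. Independent single buyers need $\tilde\Theta(km/\eps^2)$ samples, by \citet{GHZ19} for matroids and \citet{CHMY23} for downward-closed environments. Our proof covers both and uses neither. It shows that \emph{an auction among arbitrarily correlated pairs is as easy to learn as an auction among single buyers}. We know of no earlier sublinear regret bound even for two competing correlated pairs.

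The assumptions cannot simply be dropped. For $d\ge3$, letting $\sigma\to0$ in Theorem~\ref{thm:lower} gives linear regret. With two groups, either non-stationarity or correlation across groups gives linear regret, even under smoothness (Proposition~\ref{prop:two}).

\subsection{Challenges and Techniques}

When groups compete, the prices offered to one group may depend arbitrarily on the bids of the others. The benchmark class therefore has no finite discretization that works for all smooth distributions, and we first need the form of the optimal auction.

\paragraph{Revenue as a Signed Measure.} The revenue from serving a group on a monotone region is the welfare of the region minus the buyers' information rent. Both are measures of the region. The regions that are optimal for different production costs can be chosen nested, and they are the level sets of the ironed virtual value.

\paragraph{From One Group to Many.} An error of $N^{-1/2}$ in each group, from $N$ samples, would add up to $m/\sqrt N$. To obtain $\sqrt{km/N}$ we use the fact that an average group wins with probability at most $k/m$. We thus need errors that shrink with the probability of the region being served.

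\paragraph{A Local Discretization.} The main technical step encloses every monotone region of probability at most $q$ between two regions of nearly equal rent. The description of this bracket has length proportional to $q$. The gap between the two regions may carry large probability. For an empirically optimal region, however, the welfare in the outer part of the gap is at most its rent, since otherwise one would enlarge the region. This drives a chaining argument. The idea of chaining only along profitable mechanisms is due to \citet{DDFS25}, for one pair. Our brackets make it local and extend it to every dimension. They are built greedily, in the spirit of \citet{KW82}.

\paragraph{Lower Bounds.} We hide many cells along an antichain, each too light to be sampled reliably. Ignoring an occupied cell loses a sale, and serving an empty one lowers the price for the valuations above it. The form of the optimal auction lets us add these losses across competing groups.

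\subsection{Further Related Work}

\paragraph{Non-Excludable Mechanism Design.} For one group with a known prior, see \citet{GH86} and \citet{CM13}. The latter reduce the problem to a maximum-weight closure, as does our empirical step. \citet{LMQ25} find the optimal single-slot auction for competing joint ads when all buyers are independent and regular. Our virtual value is an instance of the derivative with respect to a $\sigma$-lattice of \citet{Joh67}, and multivariate ironing is developed by \citet{BGS23}. Assembling an auction from single-agent problems with production costs follows the marginal revenue approach \citep{BR89,AFHH13}. Theorem~\ref{thm:opt} combines these ideas. Our main contribution is the learning theory built on it.

\paragraph{Online Learning of Mechanisms.} This line of work goes back to \citet{KL03}. Smooth adversaries \citep{HRS21} were studied for excludable auctions by \citet{DHZ23}. Section~\ref{sec:smooth} uses a tree of Hedge instances, following \citet{CGGG17} and \citet{DDFS26}.

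\section{The Learning Model}

Fix $d\ge2$, and let $\Omega=[0,1]^d$ and $w(v)=\sum_i v_i$. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends only on $d$. The sets $\up Y$ and $\down Y$ consist of the points that are coordinatewise weakly above, respectively below, some point of $Y$. A \emph{region} is a Borel set $A$ with $A=\up A$.

There are $m$ groups of $d$ buyers, where smaller groups are padded with buyers of value $0$. Group $g$ has valuations $v_g\in\Omega$. An outcome is a vector $x$ in a finite set $X\subseteq[0,1]^m$. Buyer $i$ of group $g$ has utility $v_{g,i}x_g$ minus their payment. We assume that $0\in X$ and that $\sum_gx_g\le k$ on $X$, for an integer $1\le k\le m$. We consider two kinds of environments, each with a parameter $\Lambda$.
\begin{itemize}
\item \emph{Downward-closed:} setting a coordinate to $0$ preserves feasibility. Examples are identical slots and slots with different click rates. Here $\Lambda=0$.
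\item \emph{Arbitrary set systems:} $X\subseteq\{0,1\}^m$. This allows, for example, an ad shared by several independent clusters of buyers. Here $\Lambda=dk$.
\end{itemize}
We put $G=d+\Lambda$.

\subsection{Structure of Incentive Compatible Mechanisms}

A mechanism consists of a Borel allocation rule $x:\Omega^m\to\operatorname{conv}X$ and of payments. It may be randomized, and DSIC and IR are required in expectation over its own coins. By \citet{Mye81}, these properties imply that $f=x_g(\cdot,v_{-g})$ is non-decreasing in each coordinate. They also imply that the total payment of group $g$ at valuations $v\in\Omega$ is at most
\[
\rho_f(v)=w(v)f(v)-u_f(v),\qquad\text{where}\quad u_f(v)=\sum_{i=1}^d\int_0^{v_i}f(z,v_{-i})\,dz .
\]
Conversely, every such monotone rule has non-negative DSIC and IR payments with total $\rho_f$. We always use these payments. For $f=\one_A$ we write $\rho_A$ and $u_A$.

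\paragraph{The Rent Measure.} Let a group have distribution $D$. Its \emph{rent measure} is $\nu=\sum_i\nu_i$, where
\[
\nu_i(S)=\int_0^1D\{v:\ v_i>z,\ (z,v_{-i})\in S\}\,dz .
\]
Its \emph{revenue measure} is the signed measure $r(S)=\int_Sw\,dD-\nu(S)$. Thus $\E u_f=\int f\,d\nu$ and $\E\rho_f=\int f\,dr$. For a region $A$, both $u_A$ and $\rho_A$ lie between $0$ and $d\cdot\one_A$. Hence $\nu(A)$ and $r(A)$ lie between $0$ and $d\cdot D(A)$.

\paragraph{Score Auctions.} For $s\in[-\Lambda,d]^m$ let $W(s)=\max_{x\in X}\langle x,s\rangle$. Fix for each $s$ a maximizer $x^*(s)$ such that $x^*_g(s)=0$ whenever $s_g=-\Lambda$. The lexicographically smallest maximizer works. Indeed, in the downward-closed case such a coordinate can be set to zero for free, and in a set system any $x$ that uses it has $\langle x,s\rangle<0$. The usual exchange argument shows that $x^*_g(s)$ is non-decreasing in $s_g$.

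A \emph{score} is a monotone Borel function $\psi:\Omega\to[-\Lambda,d]$. Its \emph{level sets} are $\{\psi>c\}$ for $c\ge-\Lambda$ and $\{\psi\ge c\}$ for $c>-\Lambda$. The \emph{score auction} $M_\psi$ for scores $\psi_1,\dots,\psi_m$ selects $x^*(\psi_1(v_1),\dots,\psi_m(v_m))$. It is deterministic, DSIC and IR. For $t\ge0$, each set $\{x_g(\cdot,v_{-g})>t\}$ is a level set of $\psi_g$.

\subsection{Regret Minimization}

In round $t=1,\dots,T$ the learner announces a DSIC and IR mechanism $M^t$. New buyers arrive and report their valuations $v^t\in\Omega^m$, and the learner collects the total payment $\rev(M^t,v^t)$. The regret is
\[
R_T=\sup_M\ \E\sum_{t=1}^T\big(\rev(M,v^t)-\rev(M^t,v^t)\big),
\]
where $M$ ranges over all DSIC and IR mechanisms.

\begin{definition}
Let $\sigma\in(0,1]$. A distribution $D$ on $\Omega$ is \emph{$\sigma$-smooth} if it has Lebesgue density at most $1/\sigma$. It is \emph{weakly $\sigma$-smooth} if, for each $i$, the law $D_{-i}$ of $v_{-i}$ has density at most $1/\sigma$ with respect to some product probability measure. We write $\kappa=\sigma^{2-d}$.
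\end{definition}

Smoothness implies weak smoothness. For $d=2$ the law $D_{-i}$ is one-dimensional, so \emph{every} distribution is weakly $1$-smooth.

In the \emph{stochastic setting}, the $v^t$ are i.i.d.\ from an unknown product $D_1\times\dots\times D_m$. We then write $\rev(M)$ for the expected revenue and $\OPT=\sup_M\rev(M)\le dk$. A \emph{$\sigma$-smooth adversary} instead picks a product of $\sigma$-smooth distributions before each round, as a function of the past. We work in the stochastic setting until Section~\ref{sec:smooth}.

\section{The Optimal Auction}

Consider one group, and suppose that serving it costs $c$. Define
\[
\pi_c=r-cD,\qquad \Pi(c)=\sup\{\pi_c(A):A\text{ is a region}\}.
\]
The function $\Pi$ is convex, non-increasing and $1$-Lipschitz, and it vanishes for $c\ge d$. For $c\le c'$ we have
\begin{equation}\label{eq:lattice}
\pi_c(A\cup B)+\pi_{c'}(A\cap B)\ \ge\ \pi_c(A)+\pi_{c'}(B),
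\end{equation}
because the two sides differ by $(c'-c)D(B\setminus A)$. The next lemma is a form of the construction of \citet{Joh67}.

\begin{lemma}[Ironing]\label{lem:iron}
For every $D$ there is a score $\phi$, the \emph{ironed virtual value}, such that:
\begin{itemize}
\item[(i)] $\Pi(c)=\pi_c(\{\phi>c\})=\E(\phi-c)_+$ for all $c\ge-\Lambda$;
\item[(ii)] $r(A)\le\int_A\phi\,dD$ for every region $A$, with equality for the level sets of $\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $\Pi(c)-\pi_c(A)$ the deficit of $A$ at cost $c$. By \eqref{eq:lattice}, the deficit of a union is at most the sum of the deficits. If $A^n$ has deficit at most $2^{-n}$, then $\bigcap_l\bigcup_{n\ge l}A^n$ has deficit zero. So optimal regions exist.

Choose an optimal region $A_c$ for each rational $c\in(-\Lambda,d)$, and put
\[
\phi(v)=\sup\big(\{-\Lambda\}\cup\{c:v\in A_c\}\big).
\]
For real $c\in[-\Lambda,d)$, the set $S_c=\{\phi>c\}$ is the union of the $A_{c'}$ with $c'>c$. By \eqref{eq:lattice}, a finite union of these regions is optimal for the least cost that occurs in it. Passing to the limit shows that $S_c$ is optimal for $c$. For $c\ge d$, the region $S_c=\emptyset$ is optimal too. Hence $-D(S_c)$ is a subgradient of $\Pi$ at $c$, and $\Pi(c)=\int_c^\infty D(S_t)\,dt=\E(\phi-c)_+$. This proves (i). It also gives equality in (ii) for $S_c$, and decreasing limits give it for $\{\phi\ge c\}$.

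Now let $A$ be any region. Comparing $S_{-\Lambda}$ with $S_{-\Lambda}\cup A$ gives
\[
r(A\cap\{\phi=-\Lambda\})\le-\Lambda\, D(A\cap\{\phi=-\Lambda\}).
\]
For $-\Lambda\le c<c'$ let $E=A\cap\{c<\phi\le c'\}$. The set $S_{c'}\cup E=S_{c'}\cup(A\cap S_c)$ is a region, so optimality of $S_{c'}$ gives $r(E)\le c'D(E)$. Sum these inequalities over a partition of $(-\Lambda,d]$ and let its mesh tend to zero.
\end{proof}

\begin{theorem}\label{thm:opt}
Let $D_1,\dots,D_m$ be arbitrary, with ironed virtual values $\phi_1,\dots,\phi_m$. Then
\[
\OPT=\rev(M_\phi)=\E\,W\big(\phi_1(v_1),\dots,\phi_m(v_m)\big).
\]
\end{theorem}

\begin{proof}
Fix a mechanism, a group $g$ and $v_{-g}$. The function $f=x_g(\cdot,v_{-g})=\int_0^1\one_{\{f>t\}}dt$ is a mixture of indicators of regions. By independence and Lemma~\ref{lem:iron}(ii), the conditional expected payment of the group is $\int f\,dr_g\le\int f\phi_g\,dD_g$. The revenue is therefore at most $\E\langle x,\phi\rangle\le\E W(\phi)$. For $M_\phi$ the sets $\{f>t\}$ are level sets of $\phi_g$, so both inequalities are equalities.
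\end{proof}

\section{The Stochastic Upper Bound}

Section~\ref{sec:lift} reduces learning the auction to learning one score per group. Section~\ref{sec:brackets} constructs the local discretization, and Section~\ref{sec:shade} uses it to learn a good region for a given cost. Section~\ref{sec:alg} turns these regions into scores.

\subsection{From One Group to Many}\label{sec:lift}

We ask two things of a score. It should not overstate the revenue of its level sets, and it should promise nearly optimal profit at every cost.

\begin{definition}
Let $\theta,\beta\ge0$. A score $\psi$ is \emph{$(\theta,\beta)$-accurate} for $D$ if, for all $c\in[-\Lambda,d]$,
\begin{align}
r(\{\psi>c\})&\ge\int_{\{\psi>c\}}(\psi-\theta)\,dD-\beta,\label{eq:A1}\\
\E(\psi-c)_+&\ge\Pi(c+\theta)-\beta.\label{eq:A2}
\end{align}
\end{definition}

Every score is $(\theta,G)$-accurate, since $r\ge0$ on regions and $\Pi(c+\theta)\le G$.

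\begin{lemma}\label{lem:lift}
If each $\psi_g$ is $(\theta,\beta_g)$-accurate for $D_g$, then $\rev(M_\psi)\ge\OPT-2k\theta-2\sum_g\beta_g$.
\end{lemma}

\begin{proof}
By taking limits, \eqref{eq:A1} holds for all level sets. Decomposing the allocation into level sets, as in Theorem~\ref{thm:opt}, gives
\[
\rev(M_\psi)\ge\sum_g\big(\E[x_g(\psi_g-\theta)]-\beta_g\big)\ge\E W(\psi)-k\theta-\sum_g\beta_g .
\]
Let $\phi'_g=\max\{\phi_g-\theta,-\Lambda\}$. By Lemma~\ref{lem:iron}(i), condition \eqref{eq:A2} says that $\E(\psi_g-c)_+\ge\E(\phi'_g-c)_+-\beta_g$ for all $c\in[-\Lambda,d]$.

As a function of $s_g$ alone, $W$ is convex and piecewise linear, with slopes in $[0,1]$. It thus equals a constant plus $\sum_ja_j(s_g-c_j)_+$, where $a_j\ge0$, $\sum_ja_j\le1$ and $c_j\in[-\Lambda,d]$. By independence, replacing $\phi'_g$ with $\psi_g$ lowers the expectation of $W$ by at most $\beta_g$. Doing this for one group after another yields
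\[
\E W(\psi)\ge\E W(\phi')-\sum_g\beta_g\ge\OPT-k\theta-\sum_g\beta_g.\qedhere
\]
\end{proof}

\subsection{A Local Discretization Lemma}\label{sec:brackets}

We first show that few points have little mass above them.

\begin{lemma}\label{lem:sky}
Let $\gamma$ be a measure on $[0,1]^{d-1}$ with density at most $1/\sigma$ with respect to a product probability measure. Then, for $b\in(0,1]$,
\[
\gamma\{y:\gamma(\up y)\le b\}\lesssim(b\kappa)^{1/(d-1)}.
\]
\end{lemma}

\begin{proof}
The product measure is the image of Lebesgue measure under the coordinatewise quantile map $Q$, which is monotone. Composing the density of $\gamma$ with $Q$ gives a measure $\gamma'$ with Lebesgue density at most $1/\sigma$ and image $\gamma$. Since $\gamma'(\up y)\le\gamma(\up Q(y))$, it suffices to prove the claim for $\gamma'$.

Cut the cube into cells of side $1/n$, where $n=\lceil(b\sigma)^{-1/(d-1)}\rceil$. Each cell has mass at most $b$. The cells form at most $(d-1)n^{d-2}$ diagonals in direction $(1,\dots,1)$. On a diagonal, take the lowest cell that contains a point $y$ with $\gamma'(\up y)\le b$. All higher cells lie in $\up y$, so the diagonal contributes at most $2b$. The total is at most $2b(d-1)n^{d-2}\lesssim(b\kappa)^{1/(d-1)}$.
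\end{proof}

A \emph{bracket} is a pair of regions $I\subseteq B$. It \emph{encloses} $A$ if $I\subseteq A\subseteq B$.

\begin{lemma}[Local brackets]\label{lem:brackets}
Let $D$ be weakly $\sigma$-smooth and let $0<\eps\le q\le1$. There is a family $\mathcal B$ of brackets, depending on $D$, such that:
\begin{itemize}
\item[(i)] every region $A$ with $D(A)\le q$ is enclosed by a member of $\mathcal B$;
\item[(ii)] $\nu(B\setminus I)\lesssim\eps$ for all $(I,B)\in\mathcal B$;
\item[(iii)] $\log|\mathcal B|\lesssim q\kappa\,\eps^{1-d}\log(2\kappa/\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to construct, for each coordinate $i$, such a family with $\nu_i$ in place of $\nu$. We then combine the $d$ brackets that enclose $A$, by taking the union of the inner regions and the intersection of the outer ones. So fix $i$, and put
\[
b=\frac{\eps^{d-1}}{2\kappa},\qquad n=\lceil1/\eps\rceil,\qquad \gamma_l(S)=D\{v_i>l/n,\ v_{-i}\in S\}\quad(0\le l\le n).
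\]

\emph{A finite set of orthants.} Take a coordinate other than $i$ and an integer $0\le j\le d/b$. Intersect all upward-closed subsets of $[0,1]$ whose marginal probability in that coordinate is at least $jb/d$. The intersection still has probability at least $jb/d$. Let $\mathcal O$ consist of the products of these sets, one per coordinate. Then $|\mathcal O|\le(1+d/b)^{d-1}$. By rounding down in each coordinate, every set $\up y$ contains some $O\in\mathcal O$ with $D_{-i}(\up y\setminus O)\le b$.

\emph{The sweep.} Let $D(A)\le q$, and let $A_l=\{y:(l/n,y)\in A\}$ be the section of $A$ at $v_i=l/n$. These sections increase with $l$. Start with $Z=\emptyset$ and process $l=0,\dots,n$ in order. As long as some $O\in\mathcal O$ satisfies $O\subseteq A_l$ and $\gamma_l(O\setminus Z)>b$, record $(l,O)$ and replace $Z$ with $Z\cup O$. Let $I_l$ be the value of $Z$ at the end of step $l$, and define
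\[
B_l=\{y:\gamma_l(\up y\setminus I_l)\le2b\}.
\]
Clearly $I_l\subseteq A_l$. If $y\in A_l$, the orthant that approximates $\up y$ lies in $A_l$, so the stopping rule gives $y\in B_l$. Both $I_l$ and $B_l$ are upward-closed and increase with $l$. Therefore
\[
I=\{v:v_{-i}\in I_{\lfloor nv_i\rfloor}\}\qquad\text{and}\qquad B=\{v:v_{-i}\in B_{\lceil nv_i\rceil}\}
\]
form a bracket that encloses $A$.

\emph{Counting.} Each record accounts for the set $\{v_i>l/n,\ v_{-i}\in O\setminus Z\}$, with $Z$ taken before the update. These sets are disjoint, lie in $A$, and have probability greater than $b$. So there are at most $q/b$ records. The records determine the bracket, and hence at most $(1+(n+1)|\mathcal O|)^{q/b}$ brackets arise. This proves (iii).

\emph{The rent of the gap.} Apply Lemma~\ref{lem:sky} to the restriction of $\gamma_l$ to the complement of $I_l$. It gives $\gamma_l(B_l\setminus I_l)\lesssim\eps$. Consequently
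\begin{align*}
\nu_i(B\setminus I)&\le\frac1n\sum_{l=0}^{n-1}\gamma_l(B_{l+1}\setminus I_l)\\
&\le\frac1n\sum_{l=0}^{n-1}\Big(\gamma_{l+1}(B_{l+1}\setminus I_{l+1})+D\big\{\tfrac ln<v_i\le\tfrac{l+1}n\big\}+D_{-i}(I_{l+1}\setminus I_l)\Big)\lesssim\eps,
\end{align*}
because the second terms sum to at most $1$, and so do the third terms.
\end{proof}

\subsection{Learning from Shaded Valuations}\label{sec:shade}

Let $v^1,\dots,v^N$ be samples from $D$, with $N\ge2$ and empirical distribution $\hat D$. For each $t$, draw a uniform coordinate $i$ and a uniform $z\in[0,1]$. If $z<v^t_i$, create the \emph{shaded point} $y^t=(z,v^t_{-i})$. Let $\hat\nu$ put mass $d/N$ on each shaded point, so that $\E\hat\nu(S)=\nu(S)$. For $c\in[-\Lambda,d]$ define
\[
H_c=\{w>c\},\qquad\hat\pi_c(S)=\int_S(w-c)\,d\hat D-\hat\nu(S).
\]

\begin{lemma}\label{lem:erm}
Among the regions contained in $H_c$, there is a largest maximizer $\hat A_c$ of $\hat\pi_c$. It equals $H_c\setminus\down Y$ for an antichain $Y\subseteq H_c$ of shaded points, and it can be computed in polynomial time. Moreover, $\hat A_{c'}\subseteq\hat A_c$ for $c\le c'$.
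\end{lemma}

\begin{proof}
The objective takes finitely many values and satisfies \eqref{eq:lattice}. So maximizers exist and are closed under finite unions. Given a maximizer $A$, let $Y$ be the set of maximal elements among the shaded points in $H_c\setminus A$. The region $H_c\setminus\down Y$ contains $A$ and contains no further shaded point, so it is a maximizer too. There are finitely many maximizers of this form. Their union is the largest maximizer, and it must itself be of this form.

To compute it, find the largest maximum-weight upward-closed subset of the at most $2N$ data points in $H_c$. This is a minimum cut problem \citep{Pic76}. Finally, \eqref{eq:lattice} shows that $\hat A_c\cup\hat A_{c'}$ is a maximizer for $c$, which gives the inclusion.
\end{proof}

We use Bernstein's inequality in the following form. Let $\hat a$ be the average of $N$ i.i.d.\ variables in $[0,R]$ with mean $a$. With probability at least $1-2e^{-h}$, we have $|\hat a-a|\le\sqrt{2Rah/N}+Rh/N$. This implies $a\le2\hat a+4Rh/N$, and hence
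\begin{equation}\label{eq:bern}
|\hat a-a|\lesssim\sqrt{R\min\{a,\hat a\}\,h/N}+Rh/N.
\end{equation}
Define
\[
L=\log(2N),\qquad\tau(q)=(\kappa Lq/N)^{1/d},\qquad q_0=(\kappa L/N)^{1/(d-1)}.
\]
Then $\tau(q_0)=q_0$, and for $q>0$ we have $\tau(q)\le q$ exactly when $q\ge q_0$.

\begin{lemma}[Local generalization]\label{lem:gen}
Let $D$ be weakly $\sigma$-smooth, let $q_0\le1$, and fix $c\in[-\Lambda,d]$. With probability at least $1-(2N)^{-3}$,
\[
|\hat\pi_c(\hat A_c)-\pi_c(\hat A_c)|\lesssim GL\cdot\tau\big(\max\{D(\hat A_c),q_0\}\big).
\]
\end{lemma}

\begin{proof}
Write $\hat A=\hat A_c$ and $\mu(S)=\int_S(w-c)_+dD$, and define $\hat\mu$ in the same way from $\hat D$. On subsets of $H_c$ we have $\pi_c=\mu-\nu$ and $\hat\pi_c=\hat\mu-\hat\nu$. Put
\[
\Delta(S)=|\hat\mu(S)-\mu(S)|+|\hat\nu(S)-\nu(S)|.
\]
Inequality \eqref{eq:bern} applies to $\hat\mu$ with $R=G$ and to $\hat\nu$ with $R=d$.

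Since $q_0\le1$, we have $\kappa\le N$ and $q_0\ge1/N$. There are thus $O(L)$ powers of two $q\in[q_0,1]$. Fix one, and write $\tau=\tau(q)\in[1/N,q]$. We show that, with probability at least $1-e^{-C_0L}$ for any desired constant $C_0$, the condition $D(\hat A)\le q$ implies $\Delta(\hat A)\lesssim GL\tau$. A union bound over $q$ then proves the lemma.

\emph{Step 1: the scales.} Let $\eps_j=2^{-j}q$ for $0\le j\le J$, where $\tau\le\eps_J<2\tau$. Then $J\lesssim L$. The numbers $h_j=q\kappa L\eps_j^{1-d}=N\tau^d\eps_j^{1-d}$ grow geometrically and satisfy
\begin{equation}\label{eq:scales}
L\le h_j\le N\tau,\qquad \eps_jh_j\le N\tau^2.
\end{equation}
Let $\mathcal B_j$ be the family of Lemma~\ref{lem:brackets} for $(q,\eps_j)$, so that $\log|\mathcal B_j|\lesssim h_j$. For any choice of brackets $(I_j,B_j)\in\mathcal B_j$, put $F_j=H_c\cap B_0\cap\dots\cap B_j$.

At scale $j$ there are $e^{O(h_j)}$ possible sets of the forms $B_j\setminus I_j$, $F_j$ and $F_{j-1}\setminus F_j$. With the required probability, \eqref{eq:bern} holds for $\hat\mu$ and $\hat\nu$ on all of them, with $h=O(h_j)$. We work on this event. In particular,
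\begin{equation}\label{eq:gap}
\hat\nu(B\setminus I)\lesssim\eps_j\qquad\text{for all }(I,B)\in\mathcal B_j.
\end{equation}
Assume now that $D(\hat A)\le q$, and choose brackets that enclose $\hat A$. Each $F_j$ is a region with $\hat A\subseteq F_j\subseteq H_c$. Optimality of $\hat A$ gives
\begin{equation}\label{eq:self}
\hat\mu(F_j\setminus\hat A)\le\hat\nu(F_j\setminus\hat A)\le\hat\nu(B_j\setminus I_j)\lesssim\eps_j.
\end{equation}

\emph{Step 2: $\hat A$ has few corners.} Write $\hat A=H_c\setminus\down Y$ as in Lemma~\ref{lem:erm}. Since $Y\subseteq H_c$ is an antichain, $\hat A\cup Y'$ is a region for each $Y'\subseteq Y$. Almost surely no shaded point is an atom of $D$, because one of its coordinates is drawn from a continuous distribution. So all these $2^{|Y|}$ regions have probability at most $q$, and each is enclosed by a member of $\mathcal B_J$.

A bracket $(I,B)\in\mathcal B_J$ encloses at most $2^{|Y\cap(B\setminus I)|}$ of them, and $|Y\cap(B\setminus I)|\lesssim N\tau$ by \eqref{eq:gap}. As also $\log|\mathcal B_J|\lesssim N\tau$, we obtain $|Y|\le C_1N\tau$ for a constant $C_1$.

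\emph{Step 3: the finest scale.} We use a sample compression argument \citep{LW86}. Fix a possible set $F_J$ and an index set $K\subseteq\{1,\dots,N\}$ of size at most $C_1N\tau$. Let $S$ be the set of points of $F_J$ that lie below a shaded point with index in $K$. Replace the data with indices in $K$ by independent copies. The new data are independent of $S$, and $\hat\mu(S)$ changes by at most $G|K|/N$.

There are $e^{O(LN\tau)}$ pairs $(F_J,K)$. Apply Bernstein's inequality with $h$ a large multiple of $LN\tau$. With the required probability, all these sets satisfy $\mu(S)\lesssim\hat\mu(S)+GL\tau$. By Step 2, the set $F_J\setminus\hat A=F_J\cap\down Y$ is one of them. Together with \eqref{eq:self} and $\nu(B_J\setminus I_J)\lesssim\tau$, this gives
\[
\Delta(F_J\setminus\hat A)\lesssim GL\tau.
\]

\emph{Step 4: chaining.} By \eqref{eq:self}, the set $F_{j-1}\setminus F_j$ has mass $O(\eps_j)$ under both $\hat\mu$ and $\hat\nu$. By \eqref{eq:bern} and \eqref{eq:scales},
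\[
\Delta(F_{j-1}\setminus F_j)\lesssim\sqrt{G\eps_jh_j/N}+Gh_j/N\lesssim G\tau.
\]
Summing over $j$ and adding Step 3 gives $\Delta(F_0\setminus\hat A)\lesssim GL\tau$.

It remains to treat $F_0$. We have $\nu(F_0)\le\nu(\hat A)+\nu(B_0\setminus I_0)\lesssim q$ and
\[
\mu(F_0)\le Gq+\hat\mu(F_0\setminus\hat A)+\Delta(F_0\setminus\hat A)\lesssim GLq.
\]
So \eqref{eq:bern} and \eqref{eq:scales} give $\Delta(F_0)\lesssim G\sqrt L\,\tau$. Finally, $\Delta(\hat A)\le\Delta(F_0)+\Delta(F_0\setminus\hat A)\lesssim GL\tau$.
\end{proof}

\subsection{The Shade-and-Iron Algorithm}\label{sec:alg}

The regions $\hat A_c$ are nested, so they arrange the valuations of a group on a line. The algorithm irons along this line, using fresh samples.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Shade-and-Iron.} Given $2N$ valuation profiles, do the following for each group.
\begin{enumerate}
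\item From the first $N$ samples, compute $\hat A_c$ for the grid costs $c=-\Lambda+jG/N$, $0\le j\le N$. These regions form a chain $\mathcal C$, which contains $\hat A_d=\emptyset$.
\item For $S\in\mathcal C$, let $\tilde r(S)$ and $\tilde D(S)$ be the averages of $\rho_S$ and $\one_S$ over the other $N$ samples.
\item For $c\in[-\Lambda,d]$, let $S_c$ be the smallest maximizer of $\tilde\pi_c=\tilde r-c\tilde D$ in $\mathcal C$. Define
\[
\psi(v)=-\Lambda+\int_{-\Lambda}^d\one_{S_c}(v)\,dc.
\]
\end{enumerate}
Output the score auction $M_\psi$. In round $t\ge5$ of the online problem, run this procedure on the past profiles with $N=\lfloor(t-1)/2\rfloor$. In earlier rounds, do not sell.
\end{minipage}}
\end{center}

The algorithm uses neither $\sigma$ nor the product measures in the definition of weak smoothness. Step 3 computes the upper envelope of $N+1$ lines. As one buyer's bid varies, the score of the group changes at most $N$ times, at points that can be read off Lemma~\ref{lem:erm}. Allocation and payments therefore take polynomially many arithmetic operations and evaluations of $x^*$. For ad slots, evaluating $x^*$ amounts to sorting.

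\begin{theorem}\label{thm:upper}
Let $D_1,\dots,D_m$ be weakly $\sigma$-smooth, which is no restriction when $d=2$. From $2N\ge4$ samples, \alg{} outputs an auction with
\[
\OPT-\E\,\rev(M_\psi)\lesssim(1+\Lambda)\Big(\frac{k\,m^{d-1}}{\sigma^{d-2}N}\Big)^{1/d}\log^{1+1/d}(2N).
\]
Its regret in the stochastic setting is
\[
R_T\lesssim(1+\Lambda)\,k^{1/d}(mT)^{1-1/d}\sigma^{-(1-2/d)}\log^{1+1/d}(2T).
\]
\end{theorem}

\begin{proof}
The second bound follows by summing the first over the rounds. The first states that the loss is $O(GLm\,\tau(k/m))$. If $q_0>k/m$, then $m\tau(k/m)>k$, and the claim follows from $\OPT\le dk$. So assume $q_0\le k/m$. For a large constant $C$, put
\[
\beta=CGL\,\tau(k/m),\qquad\theta=\beta m/k.
\]
Then $\theta\ge\beta\ge G/N$. Fix a group, and write $e(S)=\theta D(S)+\beta$.

\emph{The good event.} The function $\tau$ increases and $\tau(q)/q$ decreases. For all $q\in[0,1]$, therefore,
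\[
\tfrac12\big(\sqrt{qL/N}+L/N\big)\le\tau(\max\{q,q_0\})\le(1+qm/k)\,\tau(k/m).
\]
For a grid cost $c$ let $A^*_c=\{\phi>c+\theta\}\cap H_c$. The measure $\pi_{c+\theta}$ is non-positive outside $H_c$, so $\pi_{c+\theta}(A^*_c)=\Pi(c+\theta)$. With probability at least $1-1/N$, the following hold:
\begin{align}
|\hat\pi_c(S)-\pi_c(S)|&\le e(S)&&\text{for all grid costs $c$ and }S\in\{\hat A_c,A^*_c\},\label{eq:E1}\\
|\tilde r(S)-r(S)|\le e(S),\quad G|\tilde D(S)-D(S)|&\le e(S)&&\text{for all }S\in\mathcal C.\label{eq:E2}
\end{align}
For $\hat A_c$ in \eqref{eq:E1}, this is Lemma~\ref{lem:gen}. In all other cases $S$ is independent of the samples being averaged, and we apply \eqref{eq:bern} with $R=G$, $a\le G\cdot D(S)$ and $h=O(L)$. We show that $\psi$ is $(6\theta,5\beta)$-accurate on this event.

\emph{The chain is nearly optimal.} For every grid cost $c$, \eqref{eq:E1} gives
\begin{equation}\label{eq:near}
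\pi_{c-\theta}(\hat A_c)\ge\hat\pi_c(\hat A_c)-\beta\ge\hat\pi_c(A_c^*)-\beta\ge\Pi(c+\theta)-2\beta.
\end{equation}

\emph{The ironing step.} The sets $S_c$ decrease with $c$ and are right-continuous in $c$. Also $S_d=\emptyset$, because $\rho_S\le d\cdot\one_S$. Thus $\psi$ is a score, $\{\psi>c\}=S_c$, and $\E(\psi-c)_+=\int_c^dD(S_t)\,dt$. The convex function $c\mapsto\tilde\pi_c(S_c)$ has subgradient $-\tilde D(S_c)$, so it equals $\int_c^d\tilde D(S_t)\,dt$. By \eqref{eq:E2}, for all $c\in[-\Lambda,d]$ and $S\in\mathcal C$,
\begin{equation}\label{eq:cal}
|\tilde\pi_c(S_c)-\E(\psi-c)_+|\le e(S_c),\qquad|\tilde\pi_c(S)-\pi_c(S)|\le2e(S).
\end{equation}
Hence $\pi_c(S_c)\ge\E(\psi-c)_+-3e(S_c)$. Adding $cD(S_c)$ to both sides gives \eqref{eq:A1} with parameters $(3\theta,3\beta)$.

For \eqref{eq:A2} we may assume $c+6\theta<d$, since otherwise $\Pi(c+6\theta)=0$. Choose a grid cost $c'\in[c+4\theta,c+5\theta]$. Using \eqref{eq:cal} twice and then \eqref{eq:near},
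\begin{align*}
\E(\psi-c)_+&\ge\E(\psi-c-\theta)_++\theta D(S_{c+\theta})\ge\tilde\pi_{c+\theta}(S_{c+\theta})-\beta\ge\tilde\pi_{c+\theta}(\hat A_{c'})-\beta\\
&\ge\pi_{c+3\theta}(\hat A_{c'})-3\beta\ge\pi_{c'-\theta}(\hat A_{c'})-3\beta\ge\Pi(c+6\theta)-5\beta.
\end{align*}

\emph{Combining the groups.} Apply Lemma~\ref{lem:lift} with $6\theta$, taking $\beta_g=5\beta$ on the good event of group $g$ and $\beta_g=G$ otherwise. Since $\E\beta_g\le5\beta+G/N\le6\beta$, the expected loss is at most $12k\theta+12m\beta=24m\beta$.
\end{proof}

\section{A Matching Lower Bound}

\begin{theorem}\label{thm:lower}
Let $X=\{x\in\{0,1\}^m:\sum_gx_g\le k\}$ and $\sigma\le(10d)^{-d}$. For every learner that uses $N\ge1$ samples, there are $\sigma$-smooth $D_1,\dots,D_m$ on which its output $M$ satisfies
\[
\OPT-\E\,\rev(M)\gtrsim\min\Big\{k,\ \Big(\frac{k\,m^{d-1}}{\sigma^{d-2}N}\Big)^{1/d}\Big\}.
\]
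Likewise, every online algorithm has $R_T\gtrsim\min\{kT,\ k^{1/d}(mT)^{1-1/d}\sigma^{-(1-2/d)}\}$ on some stochastic instance with $\sigma$-smooth groups.
\end{theorem}

\begin{proof}
We use the hypercube method of \citet{Ass83}. Set
\[
\delta=\frac1{10d},\quad q=\frac k{2m},\quad P=\Big\lfloor\frac{\delta^d}{\sigma q}\Big\rfloor\ge1,\quad \alpha=\frac{qP}{\delta^d}\le\frac1\sigma,\quad n=\Big\lceil\Big(\frac{Nq}{P^{d-2}}\Big)^{1/d}\Big\rceil.
\]
All grid cells below are half-open.

\emph{The instances.} Cut $[0,\delta)^{d-1}$ into $P^{d-1}$ equal cubes, indexed by $\{1,\dots,P\}^{d-1}$. Keep those whose index sum takes its most frequent value. Between $P^{d-2}/d$ and $P^{d-2}$ cubes remain, and points in different remaining cubes are incomparable. A \emph{tower} is the product of a remaining cube with $[1-\delta,1)$.

Cut each tower into equal cells, with $n$ intervals in each of the first $d-1$ coordinates and $2n$ in the last. Let $\ell$ be the most frequent index sum among the $n^d$ cells in the lower half of a tower. The cells in the lower halves with index sum $\ell$ are called \emph{hidden}. Let $K$ be their total number, and let $p$ be the mass of a cell at density $\alpha$. Then
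\begin{equation}\label{eq:cells}
p=\frac q{2P^{d-2}n^d}\le\frac1{2N},\qquad K\ge\frac{P^{d-2}n^{d-1}}{d^2},\qquad Kp\ge\frac q{2d^2n}.
\end{equation}
For $\omega\in\{0,1\}^K$, let $U$ be the union of the cells with index sum above $\ell$ and the hidden cells $Q$ with $\omega_Q=1$. The distribution $D_\omega$ has density $\alpha$ on $U$, which takes mass at most $q$. The remaining mass is uniform on $V=[2\delta,3\delta]\times[0,\delta]^{d-1}$. This distribution is $\sigma$-smooth.

We use the following property of $U$:
\begin{equation}\label{eq:convex}
\text{a point of $\up U$ that lies weakly below a point of a tower belongs to $U$.}
\end{equation}
Indeed, comparable points of towers lie in the same tower, and so does every point between them. Within a tower, $U$ is upward-closed.

\emph{Virtual values.} Under $D=D_\omega$, almost surely $\phi\le1/2$ on $V$ and $\phi>3/4$ on $U$. For the first claim, note that $w\le1/5$ on $V$. If $\{\phi>1/2\}$ met $V$ with positive probability, then intersecting it with $\{w>1/2\}$ would strictly increase $\pi_{1/2}$. This contradicts Lemma~\ref{lem:iron}(i).

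For the second claim, no point of $V$ lies above a point of $\up U$. By \eqref{eq:convex}, the restriction of $\nu$ to $\up U$ is therefore carried by $U$. Its density there is at most $d\delta\alpha=\alpha/10$, because towers have sides at most $\delta$. Since $w\ge0.95$ on $U$, every Borel $S\subseteq\up U$ has $\pi_{3/4}(S)\ge D(S)/10$. Comparing the optimal region $\{\phi>3/4\}$ with its union with $\up U$ proves the claim.

\emph{The cost of serving an empty cell.} The region $F=\up(U\cup V)$ has probability one. A hidden cell $Q$ with $\omega_Q=0$ is disjoint from $F$, by \eqref{eq:convex} and because $v_1\ge2\delta$ on $\up V$. The cells of the upper half directly above $Q$ belong to $U$, so $\nu$ has density at least $\alpha\delta/2$ on $Q$.

Let $f:\Omega\to[0,1]$ be monotone, and write $f[Q]$ for its average on $Q$. Applying Lemma~\ref{lem:iron}(ii) to the regions $\{f\one_F>t\}$ gives
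\begin{equation}\label{eq:empty}
\int f\,dr=\int_Ff\,dr-\int_{\Omega\setminus F}f\,d\nu\le\int f\phi\,dD-\frac{\delta p}2\sum_{Q:\,\omega_Q=0}f[Q].
\end{equation}

\emph{The cost of ignoring an occupied cell.} Give each group $g$ its own vector $\omega_g$, and call the group \emph{active} if $v_g$ lies in a tower. Let $\mathcal E_g$ be the event that fewer than $k$ other groups are active. By Markov's inequality, it has probability at least $1/2$. Almost surely, for every $x\in\operatorname{conv}X$,
\begin{equation}\label{eq:full}
W(\phi)-\langle x,\phi\rangle\ge\frac14\sum_{g\text{ active}}\one_{\mathcal E_g}(1-x_g).
\end{equation}
To see this, note that the right side vanishes unless at most $k$ groups are active. In that case, raise all active coordinates of $x$ to $1$. Feasibility can be restored by lowering the inactive coordinates by at most the same total amount. Each unit added gains at least $3/4$, and each unit removed loses at most $1/2$.

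\emph{Adding up.} Combine Theorem~\ref{thm:opt}, \eqref{eq:empty} and \eqref{eq:full}, and use $\delta/2\le1/4$. Every mechanism $M$ satisfies
\[
\OPT-\rev(M)\ge\frac{\delta p}2\sum_g\sum_{Q\text{ hidden}}\E_{v_{-g}}\Big[\one_{\mathcal E_g}\,\big|\omega_{g,Q}-x_g(\cdot,v_{-g})[Q]\big|\Big].
\]
Draw all bits independently and uniformly. Fix $(g,Q)$, and condition on the other bits and on the fresh profile $v_{-g}$. The two values of $\omega_{g,Q}$ induce laws of the $N$ samples at total variation distance at most $Np\le1/2$. So any $[0,1]$-valued estimate of this bit has expected error at least $1/4$. Each term of the double sum thus has mean at least $1/8$.

By \eqref{eq:cells}, the mean loss is at least $\delta mKp/16\gtrsim k/n$. Since $P\gtrsim1/(\sigma q)$, we have $n\lesssim\max\{1,(Nq^{d-1}\sigma^{d-2})^{1/d}\}$, which gives the first bound. For the second, use the same random instance with $N=T$. The bound on the mean loss then applies in every round.
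\end{proof}

\section{The Smooth Adversary}\label{sec:smooth}

For a single group, the stochastic rate survives non-stationarity, and for $d\ge3$ it holds without logarithmic factors.

\begin{theorem}\label{thm:smooth}
Let $m=1$, $X=\{0,1\}$ and $d\ge3$. Given $\sigma$ and $T$, some algorithm has
\[
R_T\lesssim\min\{T,\ T^{1-1/d}\sigma^{-(1-2/d)}\}
\]
against every $\sigma$-smooth adversary. For $\sigma\le(10d)^{-d}$ this is optimal up to a constant factor.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound we may assume $\kappa\le T$. Every monotone allocation rule is a mixture of regions, so it suffices to compete with a fixed region $A$.

\emph{Brackets for all smooth distributions.} Fix $j\ge1$ and a coordinate $i$. Take the grid with $2^j$ equal intervals in coordinate $i$ and $n=2^j\lceil1/\sigma\rceil$ in each other coordinate. Let $I^i$ be the union of the cells contained in $A$, and $B^i$ the union of those that meet $A$. Both are regions.

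For $1\le l\le2^j$, let $I_l$, $A_l$ and $B_l$ be the sections of $I^i$, $A$ and $B^i$ at the middle of the $l$-th interval of coordinate $i$. Put $A_0=\emptyset$ and $A_{2^j+1}=[0,1]^{d-1}$. Every cell of $B_l$ meets $A_{l+1}$, and every cell contained in $A_{l-1}$ belongs to $I_l$. An upward-closed set cuts at most one cell on each diagonal. Under any $\sigma$-smooth $D$, the cells it cuts thus have probability at most $d/(n\sigma)\le d2^{-j}$. Hence
\[
D_{-i}(B_l\setminus I_l)\le D_{-i}(A_{l+1}\setminus A_{l-1})+2d\,2^{-j}.
\]
Averaging over $l$ gives $\nu_i(B^i\setminus I^i)\lesssim2^{-j}$. So the bracket $(I,B)=(\bigcup_iI^i,\bigcap_iB^i)$ encloses $A$ and has $\nu(B\setminus I)\lesssim2^{-j}$ for every $\sigma$-smooth $D$.

Each section $I_l$ or $B_l$ is determined by $n^{d-3}$ planar staircases, each with at most $4^n$ possibilities. As $A$ varies, there are therefore $e^{O(h_j)}$ brackets at depth $j$, where $h_j=\kappa2^{j(d-1)}$. The grids refine each other, so the brackets of a fixed region shrink as $j$ grows.

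\emph{The algorithm.} Let $J\ge0$ be the largest integer with $\kappa2^{Jd}\le T$. Form a tree of depth $J$ with root $(\emptyset,\Omega)$, whose paths are the sequences of brackets of regions. Each node recommends a distribution over regions, and the learner samples from the recommendation of the root.

A leaf $(I,B)$ recommends $B$. An internal node $(I,B)$ at depth $j$ runs Hedge. Its experts are its children and the fixed region $B$, so they only recommend regions $S$ with $I\subseteq S\subseteq B$. The node uses the loss
\[
\ell_t(S)=w(v^t)\one_{B\setminus S}(v^t)+u_S(v^t)-u_I(v^t)\in[0,2d],
\]
extended linearly to distributions. This loss equals $-\rho_S(v^t)$ plus a term that does not depend on $S$. Moreover, $\E\ell_t(B)\lesssim2^{-j}$, because its conditional expectation is the rent of $B\setminus I$.

\emph{The regret.} For $K$ experts, losses in $[0,1]$ and $\eta\in(0,1]$, the total loss of Hedge is at most $1+\eta$ times that of the best expert, plus $2\log K/\eta$ \citep{FS97}. The best expert loses no more than $B$ does. So the expected regret of the node against any of its children is
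\[
O\big(\eta\,2^{-j}T+h_{j+1}/\eta\big)=O\Big(\sqrt{T\kappa\,2^{j(d-2)}}\Big)\qquad\text{for }\eta=\sqrt{2^jh_{j+1}/T}\le1.
\]
Sum these bounds along the path of $A$. As $d\ge3$, the sum is geometric, and it is $O(\sqrt{T\kappa2^{J(d-2)}})=O(T2^{-J})$. At the leaf we have $\rho_A-\rho_B\le u_B-u_I$, which costs another $O(T2^{-J})$ in expectation. Finally, $2^{-J}\le2(\kappa/T)^{1/d}$.
\end{proof}

No such guarantee exists for several groups. The reason is the familiar one from auctions with correlated bidders: one bid can encode another buyer's value.

\begin{proposition}\label{prop:two}
Let two single buyers compete for one slot. For a constant $\sigma$, a $\sigma$-smooth adversary forces $R_T\ge T/10$. So does an i.i.d.\ sequence from a correlated $\sigma$-smooth distribution on $[0,1]^2$.
\end{proposition}

\begin{proof}
Let $\delta=1/20$. Cut $[0,\delta)$ into $20T$ equal intervals, and label the two halves of each with $0$ and $1$ in random order. For each round, toss a fair bit $b$. The first value is uniform on the halves labeled $b$. The second is independently uniform on $[\frac{1+b}2-\delta,\frac{1+b}2]$.

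A fixed mechanism reads $b$ from the first bid and offers the slot only to the second buyer, at price $\frac{1+b}2-\delta$. It earns $3/4-\delta$ per round on average. Except with probability $\delta$, the first value falls in an interval not seen before. In that case $b$ is uniform given the past and the first value, so the learner earns at most $1/2$ in expectation from the second buyer. It earns at most $\delta$ from the first. The mean regret per round is at least $1/4-3\delta=1/10$.

Fixing the labels and the bits gives the first claim. Fixing only the labels gives the second.
\end{proof}

\section{Conclusion}

The optimal auction among independent groups maximizes the sum of one ironed virtual value per group. Its minimax regret has exponent $1-1/d$, which depends on the size of the correlated groups and not on their number. In particular, any number of competing brand and merchant pairs can be handled efficiently with $\tilde O(\sqrt{kmT})$ regret.

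Several questions remain. We have not determined the logarithmic factors in the stochastic setting, or the dependence of the constants on $d$. We do not claim that the extra factor $k$ for arbitrary set systems is tight. It would also be interesting to attain Theorem~\ref{thm:smooth} in polynomial time.

\end{document}
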